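\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the Shi-type estimate for flows of G$_2$ structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gao Chen's local Shi-type estimate for reasonable flows of G$_2$ structures. Derivatives of every order are bounded by the same linear maximum principle on a space-time paraboloid. We also shorten the proof of his $\kappa$-non-collapsing theorem.
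\end{abstract}

\section{Introduction}

Throughout, manifolds are compact, connected and without boundary. A G$_2$ structure on a 7-manifold $M$ is a 3-form $\phi$ which, in a suitable coframe at each point, equals
\begin{equation}
e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356}.
\end{equation}
It determines a metric $g$, a 4-form $\psi=*\phi$, and a torsion tensor $\bT$ with $\nabla_a\phi_{bcd}=\bT_a{}^e\psi_{ebcd}$.

We write $L(S)$ and $S*S'$ for linear combinations, with constant coefficients, of contractions of $S$ and of $S\otimes S'$ with copies of $g$, $g^{-1}$, $\phi$ and $\psi$. In this notation \cite{Karigiannis},
\begin{equation}
\nabla\phi=L(\bT),\qquad \nabla\psi=L(\bT).
\label{structure}
\end{equation}

Bryant's Laplacian flow \cite{Bryant} and Grigorian's modified Laplacian co-flow \cite{Grigorian} are two flows designed to find torsion-free G$_2$ structures. Chen \cite{Chen} placed both in a class that he called \emph{reasonable}. Along a reasonable flow,
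\begin{equation}
\partial_t g=-2\Ric+E,\qquad E=E_0+L(\bT)+\bT*\bT,
\label{metric}
\end{equation}
\begin{equation}
\partial_t\bT=\Delta\bT+L(\bT)+L(\nabla\bT)+\Rm*\bT+\nabla\bT*\bT+\bT*\bT+\bT*\bT*\bT,
\label{torsion}
\end{equation}
where $E_0$ is a constant-coefficient expression in $g$, $\phi$, $\psi$ alone. The list of contractions that occur is regarded as fixed. Chen's definition also restricts the vector part of $\partial_t\phi$ and asks for short time existence and uniqueness. We will not need these further conditions.

The main result of \cite{Chen} is a local Shi-type estimate for all such flows, Theorem \ref{Shi} below. It extends the estimates of Shi \cite{Shi} for the Ricci flow and of Lotay and Wei \cite{LotayWei} for the Laplacian flow. Chen's proof follows Shi's. If $u_k$ denotes the squared norm of the $k$-th derivative of $(\Rm,\nabla\bT)$, one derives a quadratic differential inequality for the product $(\mu+u_{k-1})u_k$ and compares it with a singular barrier built from $g(0)$. The Laplacian of this barrier involves the change of the Christoffel symbols, which depends on the quantity being estimated, so a bootstrap is needed. Shi's method is also used in the recent Spin(7) version \cite{Duthie}. For the Ricci flow, Hamilton simplified it by building the barrier from the distance function of $g(t)$; see Huang's account \cite{Huang}. That is the closest earlier argument we know. It retains the product and the singular barrier.

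Our proof uses no product, no singular barrier and no bootstrap. We take
\begin{equation}
\eta=t-\sigma-a\,d_{g(t)}(q,\cdot)^2,\qquad F=\eta^2(1+u_k)+Au_{k-1}-Bt
\end{equation}
with suitable constants $\sigma,a,A,B$, and check that $(\partial_t-\Delta)F\le-1$ on the paraboloid $\{\eta>0\}$. The single function $\eta$ localizes in both space and time, and the computation is the same for every $k$. The ingredients are classical, and only their combination is our contribution. The form of $F$ is Bernstein's (see \cite[Chapter 15]{GilbargTrudinger}, and \cite{ShermanWeinkove} for a local use in the K\"ahler-Ricci flow). The evolving distance is used for localization by Perelman \cite{Perelman} as well as by Hamilton. The cut locus is handled by support functions, as in Calabi \cite{Calabi}.

The second tool of \cite{Chen} is a $\kappa$-non-collapsing theorem, Theorem \ref{noncollapsing} below. Here the gain is more modest, since our proof is still Perelman's entropy argument \cite{Perelman,KleinerLott,Topping} with Chen's error term. However, it needs neither a minimizer of the entropy nor an iteration over scales. The iteration is replaced by the choice of one extremal radius, a device in the spirit of Gromov's admissible balls \cite{Gromov}. Both theorems are obtained in their original generality. We do not repeat their applications to finite time singularities, which are in \cite[Section 5]{Chen}.

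Section 2 contains the complete proof of the Shi-type estimate. Section 3 gives a lower bound for the $\cW$ functional, and Section 4 deduces non-collapsing from it.

\section{Shi-type estimate}

We write $B_r(p)$ for the ball of the metric $g(0)$, and $d_t$ for the distance of $g(t)$. Norms and derivatives are taken with respect to $g(t)$, and $\Box=\partial_t-\Delta$.

\begin{theorem}[{\cite[Theorem 2.1]{Chen}}]
\label{Shi}
Let $\phi(t)$, $t\in[0,T]$, be a smooth family of G$_2$ structures on $M$ satisfying \eqref{metric} and \eqref{torsion}, with coefficients bounded by $\Lambda$. Suppose that
\begin{equation}
|\Rm|+|\bT|^2+|\nabla\bT|<\Lambda\quad\text{on }B_r(p)\times[0,T].
\end{equation}
Then for every $k\ge1$,
\begin{equation}
|\nabla^k\Rm|+|\nabla^{k+1}\bT|<C(k,r,\Lambda,T)\quad\text{on }B_{r/2}(p)\times[T/2,T].
\end{equation}
\end{theorem}

\begin{proof}
Put $U_k=(\nabla^k\Rm,\nabla^{k+1}\bT)$ and $u_k=|U_k|^2$, so that $\nabla U_k=U_{k+1}$. All constants below depend only on $k,r,\Lambda,T$.

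\medskip
\noindent\emph{Step 1: the evolution inequality.}
As in \cite{Chen}, we count degrees. Call $\nabla^j\bT$ a factor of degree $j+1$, and $\nabla^j\Rm$ a factor of degree $j+2$. Let $\cP_m$ consist of the sums of $*$-products in which the total degree is at most $m$ and each factor has degree at most $m-1$. The empty product is allowed. By \eqref{structure}, $\nabla\cP_m\subset\cP_{m+1}$. By \eqref{metric} and \eqref{torsion}, $E\in\cP_2$ and $\Box\bT\in\cP_3$.

The standard variation and commutation formulas \cite{ChowKnopf,Topping} give, for any tensor $S$,
\begin{equation}
\begin{split}
\Box\Rm&=\Rm*\Rm+\Rm*E+L(\nabla^2E),\\
\Box\nabla S&=\nabla\Box S+\Rm*\nabla S+\nabla\Rm*S+\nabla E*S.
\end{split}
\end{equation}
The first line shows that $\Box\Rm\in\cP_4$. The second then shows by induction that $\Box S\in\cP_{m+2}$ for every factor $S$ of degree $m$. In particular $\Box U_k\in\cP_{k+4}$, so only $\bT,U_0,\dots,U_{k+1}$ occur in $\Box U_k$.

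Consider a subset of $B_r(p)\times[0,T]$ on which $u_j\le C$ for all $j<k$. Note that $\bT$, $U_0$ and $\partial_tg$ are bounded there by hypothesis. The remaining factors of $\Box U_k$ come from $U_k$ and $U_{k+1}$ if $k\ge1$, and from $U_1$ if $k=0$. In either case their degree is greater than $(k+4)/2$, so each product contains at most one of them. Hence $|\Box U_k|\le C(1+|U_k|+|U_{k+1}|)$, and on this subset
\begin{equation}
\Box u_k\le-2u_{k+1}+2|U_k||\Box U_k|+Cu_k\le-u_{k+1}+C(1+u_k).
\label{evolution}
\end{equation}

\medskip
\noindent\emph{Step 2: the induction.}
Set
\begin{equation}
r_k=(1+2^{-k})\frac r2,\qquad t_k=(1-2^{-k})\frac T2,\qquad D_k=B_{r_k}(p)\times[t_k,T].
\end{equation}
The sets $D_k$ decrease, and each contains $B_{r/2}(p)\times[T/2,T]$. So it suffices to prove $u_k\le C$ on $D_k$. For $k=0$ this is the hypothesis. Let $k\ge1$ and assume it for all smaller indices.

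Put $v=u_{k-1}$ and $w=1+u_k$. On $D_{k-1}$, inequality \eqref{evolution} holds for both $k-1$ and $k$. Also $|\nabla w|^2\le4wu_{k+1}$. Thus there is a constant $K$ such that $|\Ric|,|\partial_tg|\le K$ on $D_0$, and
\begin{equation}
0\le v\le K,\qquad \Box v\le K-w,\qquad \Box w\le Kw-\frac{|\nabla w|^2}{4w}\qquad\text{on }D_{k-1}.
\label{pair}
\end{equation}

\medskip
\noindent\emph{Step 3: the paraboloid.}
Fix $q\in B_{r_k}(p)$. Let $\delta=r_{k-1}-r_k$ and $a=2Te^{KT}\delta^{-2}$, and define
\begin{equation}
\eta(x,t)=t-t_{k-1}-a\,d_t(q,x)^2,\qquad P=\{\eta\ge0\}\subset M\times[0,T].
\end{equation}
The set $P$ is compact, and on it $\eta\le T$ and $a\,d_t(q,x)^2\le T$. Since $g(t)\ge e^{-KT}g(0)$ on $D_0$, a curve from $q$ that leaves $B_\delta(q)$ has $g(t)$-length at least $e^{-KT/2}\delta>\sqrt{T/a}$. So for $(x,t)\in P$, every minimizing $g(t)$-geodesic from $q$ to $x$ stays in $B_\delta(q)\subset B_{r_{k-1}}(p)$. In particular $P\subset D_{k-1}$.

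We claim that near each $(x,t_*)\in P$ there is a smooth function $\tilde\eta\le\eta$ such that, at $(x,t_*)$,
\begin{equation}
\tilde\eta=\eta,\qquad \Box\tilde\eta\le K_1,\qquad|\nabla\tilde\eta|^2\le K_1,
\label{support}
\end{equation}
where $K_1=1+14a+2KT+4aT$.

Work in the metric $g(t_*)$. Let $\gamma:[0,1]\to M$ be a minimizing geodesic from $q$ to $x$, of speed $\ell=d_{t_*}(q,x)$. Extend each small $\xi\in T_xM$ to a parallel field $\xi(s)$ along $\gamma$, and set
\begin{equation}
\gamma_\xi(s)=\exp_{\gamma(s)}(s\xi(s)),\qquad b(\exp_x\xi,t)=\int_0^1|\gamma_\xi'(s)|^2_{g(t)}\,\dd s.
\end{equation}
The function $b$ is smooth near $(x,t_*)$. It satisfies $b\ge d_t(q,\cdot)^2$, with equality at $(x,t_*)$. At that point $\partial_tb\ge-K\ell^2$, and the first and second variation formulas for energy give
\begin{equation}
|\nabla b|=2\ell,\qquad \Delta b=2\int_0^1\big(7-s^2\Ric(\gamma',\gamma')\big)\dd s\le14+K\ell^2.
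\end{equation}
Since $a\ell^2\le T$, the function $\tilde\eta=t-t_{k-1}-ab$ satisfies \eqref{support}.

\medskip
\noindent\emph{Step 4: the maximum principle.}
Let $A=KT^2+(2T+16)K_1$, and consider on $P$ the continuous function
\begin{equation}
F=\eta^2w+Av-(AK+1)t.
\end{equation}
Suppose it attains its maximum at a point $(x,t_*)$ where $\eta>0$. Then $t_*>t_{k-1}$, and $0<\tilde\eta\le\eta$ nearby. Replacing $\eta$ by $\tilde\eta$ in $F$ gives a smooth function $\tilde F$ with a local maximum at $(x,t_*)$, so $\Box\tilde F\ge0$ there. On the other hand,
\begin{equation}
4\tilde\eta|\nabla\tilde\eta||\nabla w|\le\tilde\eta^2\frac{|\nabla w|^2}{4w}+16w|\nabla\tilde\eta|^2,
\end{equation}
so at this point \eqref{pair} and \eqref{support} give
\begin{equation}
\begin{split}
\Box(\tilde\eta^2w)&\le\tilde\eta^2\Box w+2w\tilde\eta\,\Box\tilde\eta+4\tilde\eta|\nabla\tilde\eta||\nabla w|\\
&\le\big(K\tilde\eta^2+2\tilde\eta\,\Box\tilde\eta+16|\nabla\tilde\eta|^2\big)w\le Aw.
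\end{split}
\end{equation}
Therefore $\Box\tilde F\le Aw+A(K-w)-(AK+1)=-1$, a contradiction.

So the maximum is attained where $\eta=0$, and there $F\le AK$. It follows that $\eta^2w\le AK+(AK+1)T$ on $P$. For $t\ge t_k$ we have $\eta(q,t)\ge2^{-k-1}T$, and hence $u_k(q,t)\le C$. As $q\in B_{r_k}(p)$ was arbitrary, the induction is complete.
\end{proof}

\section{Perelman's $\cW$ functional}

From now on $M$ has any dimension $n$. For $\tau>0$ and a Lipschitz function $u\ge0$ with $\int_Mu^2\,\dd V=1$, let
\begin{equation}
\cW(g,u,\tau)=\int_M\big[\tau(4|\nabla u|^2+Ru^2)-u^2\log u^2\big]\dd V-\frac n2\log\tau.
\end{equation}
Up to an additive constant and the normalization of $u$, this is the functional of \cite{Perelman}.

\begin{proposition}
\label{entropy}
Let $g(t)$, $t\in[0,t_0]$, be smooth metrics with $\partial_tg=-2\Ric+E$, where $E$ is any symmetric tensor. Let $0<T/2\le t_0\le T$ and $0<s\le\rho\le\rho_0$, and put
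\begin{equation}
I=\int_0^{t_0}(t_0+\rho^2-t)\sup_M|E|^2\,\dd t.
\label{error}
\end{equation}
Then $\cW(g(t_0),u,s^2)\ge-C_0-I/8$ for every $u$ as above, where $C_0$ depends only on $g(0)$, $T$ and $\rho_0$.
\end{proposition}

\begin{proof}
By approximation, uniformly and in $W^{1,2}$, we may assume that $u$ is smooth and positive. Extend $u^2$ to $[0,t_0]$ as the positive solution of the linear backward heat equation $\partial_t(u^2)=-\Delta(u^2)+(R-\frac12\tr E)u^2$. Write $u^2=e^{-f}$ and $\tau=t_0+s^2-t$. Then $\dd m=e^{-f}\dd V$ has total mass 1 at all times, and
\begin{equation}
\partial_tf=-\Delta f+|\nabla f|^2-R+\tfrac12\tr E,\qquad
\cW=\int_M\big[\tau(R+|\nabla f|^2)+f\big]\dd m-\frac n2\log\tau.
\end{equation}

Put $Z=\Ric+\nabla^2f-g/(2\tau)$. A variation $(\delta g,\delta f)=(v,\frac12\tr v)$ preserves $\dd m$, and
\begin{equation}
\delta(R+|\nabla f|^2)=-\langle v,\Ric\rangle+\dv\dv v-v(\nabla f,\nabla f)-e^f\dv(e^{-f}\nabla\tr v).
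\end{equation}
Integrating by parts, we get $\delta\cW=-\tau\int\langle v,Z\rangle\dd m$. Since $\int|\nabla f|^2\dd m=\int\Delta f\,\dd m$, we also have $\partial_\tau\cW=\int\langle g,Z\rangle\dd m$.

The velocity $(\partial_tg,\partial_tf)$ is the sum of such a variation, with $v=E-2Z-g/\tau$, and the Lie derivative $\mathcal L_{\nabla f}(g,f)=(2\nabla^2f,|\nabla f|^2)$. The latter contributes nothing, by diffeomorphism invariance. This gives Chen's inequality
\begin{equation}
\frac{\dd\cW}{\dd t}=-\int_M\langle\tau v+g,Z\rangle\dd m=\tau\int_M\big(2|Z|^2-\langle E,Z\rangle\big)\dd m\ge-\frac\tau8\sup_M|E|^2.
\end{equation}
Thus $\cW|_{t=t_0}\ge\cW|_{t=0}-I/8$.

At $t=0$, Jensen's inequality and the Sobolev embedding $W^{1,2}\subset L^{2+2/n}$ give
\begin{equation}
\int u^2\log u^2\le n\log\int u^{2+2/n}\le C+(n+1)\log\Big(1+\int|\nabla u|^2\Big)\le C'+2T\int|\nabla u|^2,
\end{equation}
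with $C,C'$ depending only on $g(0)$ and $T$. Since $T/2\le\tau(0)\le T+\rho_0^2$, it follows that $\cW|_{t=0}\ge-C_0$.
\end{proof}

\section{$\kappa$-non-collapsing theorem}

\begin{definition}
A metric on $M^n$ is \emph{$\kappa$-non-collapsing relative to upper bound of scalar curvature on the scale $\rho$} if every ball of radius $r<\rho$ on which $R\le r^{-2}$ has volume at least $\kappa r^n$.
\end{definition}

\begin{theorem}[{\cite[Theorem 4.2]{Chen}}]
\label{noncollapsing}
Let $g(t)$, $t\in[0,t_0]$, be smooth metrics on $M^n$ with $\partial_tg=-2\Ric+E$. Let $0<T/2\le t_0\le T$ and $0<\rho\le\rho_0$, and define $I$ by \eqref{error}. Then $g(t_0)$ is $\kappa$-non-collapsing relative to upper bound of scalar curvature on the scale $\rho$, with
\begin{equation}
\kappa=c(g(0),T,\rho_0)\,e^{-I/8}>0.
\end{equation}
\end{theorem}

\begin{proof}
Work in the metric $g(t_0)$. Suppose that $r<\rho$ and $R\le r^{-2}$ on $B(p,r)$, and write $V(s)=\mathrm{Vol}\,B(p,s)$. The function $V(s)/s^{n+1}$ is lower semicontinuous and tends to infinity as $s\to0$. So it attains its minimum over $(0,r]$ at some $s$. Comparing with the radii $s/2$ and $r$, we find
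\begin{equation}
V(s)\le2^{n+1}V(s/2),\qquad \frac{V(r)}{r^n}\ge\frac{V(s)}{s^n}.
\label{radius}
\end{equation}

Take $u=\lambda\max(s-d(p,\cdot),0)$, with $\lambda>0$ chosen so that $\int u^2=1$. Then $\lambda^2s^2V(s/2)\le4$, so
\begin{equation}
4s^2\int|\nabla u|^2\le4s^2\lambda^2V(s)\le2^{n+5}.
\end{equation}
Moreover $s^2\int Ru^2\le1$, and $-\int u^2\log u^2\le\log V(s)$ by Jensen's inequality. Proposition \ref{entropy} and \eqref{radius} now give
\begin{equation}
-C_0-\frac I8\le\cW(g(t_0),u,s^2)\le2^{n+5}+1+\log\frac{V(r)}{r^n}.
\end{equation}
This is the assertion, with $c=\exp(-C_0-2^{n+5}-1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bryant} R. L. Bryant, \emph{Some remarks on G$_2$-structures}, Proceedings of G\"okova Geometry-Topology Conference 2005, 75--109.

\bibitem{Calabi} E. Calabi, \emph{An extension of E. Hopf's maximum principle with an application to Riemannian geometry}, Duke Math. J. 25 (1958), 45--56.

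\bibitem{Chen} G. Chen, \emph{Shi-type estimates and finite time singularities of flows of G$_2$ structures}, Q. J. Math. 69 (2018), 779--797; arXiv:1703.08526.

\bibitem{ChowKnopf} B. Chow and D. Knopf, \emph{The Ricci flow: an introduction}, Math. Surveys Monogr. 110, Amer. Math. Soc., 2004.

\bibitem{Duthie} J. Duthie, \emph{Shi-type estimates and finite-time singularities of reasonable flows of Spin(7)-structures}, arXiv:2605.31334.

\bibitem{GilbargTrudinger} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{Grigorian} S. Grigorian, \emph{Short-time behaviour of a modified Laplacian coflow of G$_2$-structures}, Adv. Math. 248 (2013), 378--415.

\bibitem{Gromov} M. Gromov, \emph{Filling Riemannian manifolds}, J. Differential Geom. 18 (1983), 1--147.

\bibitem{Huang} H. Huang, \emph{Local derivative estimates for the heat equation coupled to the Ricci flow}, arXiv:1812.10296.

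\bibitem{Karigiannis} S. Karigiannis, \emph{Flows of G$_2$-structures, I}, Q. J. Math. 60 (2009), 487--522.

\bibitem{KleinerLott} B. Kleiner and J. Lott, \emph{Notes on Perelman's papers}, Geom. Topol. 12 (2008), 2587--2855.

\bibitem{LotayWei} J. D. Lotay and Y. Wei, \emph{Laplacian flow for closed G$_2$ structures: Shi-type estimates, uniqueness and compactness}, Geom. Funct. Anal. 27 (2017), 165--233.

\bibitem{Perelman} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{ShermanWeinkove} M. Sherman and B. Weinkove, \emph{Interior derivative estimates for the K\"ahler-Ricci flow}, Pacific J. Math. 257 (2012), 491--501.

\bibitem{Shi} W.-X. Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. 30 (1989), 223--301.

\bibitem{Topping} P. Topping, \emph{Lectures on the Ricci flow}, London Math. Soc. Lecture Note Ser. 325, Cambridge Univ. Press, 2006.

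\end{thebibliography}

\end{document}
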